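\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand\C{{\mathbb C}}
\newcommand\K{{\mathbb K}}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\reg}{\mathrm{reg}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{Lipschitz normal embedding and the Schwarz lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A complex analytic germ is Lipschitz normally embedded (LNE) when its length metric is comparable to the ambient distance. We characterize this property, in every dimension and codimension, by the behaviour of holomorphic functions. A pure-dimensional germ is LNE if and only if bounded holomorphic functions satisfy a Schwarz lemma with one constant on all small balls. For a germ of multiplicity $m$, it suffices to test polynomials of degree at most $m^2/4$. It follows that the Lipschitz saturation of an LNE germ is its weak normalization, that a locally irreducible LNE germ is bilipschitz equivalent to its normalization, and that LNE is a Galois invariant property of algebraic germs. We also prove that the theta divisor of every Jacobian is LNE.
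\end{abstract}

\maketitle

\section{Introduction}

Two points $x,y$ of a complex analytic germ $(X,0)\subset(\C^N,0)$ have an \emph{outer distance} $|x-y|$ and an \emph{inner distance} $d_i(x,y)$, the infimum of the lengths of the paths joining them in $X$. Unless otherwise stated, germs are reduced and of pure dimension $n\geq1$. They need not be normal, and their singularities need not be isolated.

\begin{definition}
The germ $(X,0)$ is \emph{Lipschitz normally embedded} (LNE) if there is a constant $K$ such that $d_i(x,y)\leq K|x-y|$ for all $x,y\in X$ close to $0$.
\end{definition}

The notion goes back to Birbrair and Mostowski \cite{BMo}. The known LNE germs include minimal surface singularities \cite{NPP2} and generic determinantal varieties \cite{KPR}. Misev and Pichon \cite{MP} proved that a superisolated surface singularity $f_d+f_{d+1}=0$ is LNE exactly when its projectivized tangent cone has ordinary singularities, and they raised the problem of characterizing all LNE isolated surface singularities.

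Several criteria are available: by pairs of arcs \cite{BMe}, by links \cite{MS} and, for normal surfaces, by test curves \cite{NPP1}. Each of them requires the computation of inner distances. The conditions on tangent cones found in \cite{FS,DT} are necessary but not sufficient. We refer to \cite{FP} for a survey.

We give a necessary and sufficient condition in which neither paths nor connectedness appear. Let $B(x,r)$ be the open Euclidean ball and let $\norm{\varphi}_{x,r}$ be the supremum of $|\varphi|$ on $X\cap B(x,r)$. A function on an open subset of $X$ is \emph{c-holomorphic} if it is continuous, and holomorphic at the smooth points.

\begin{theorem}\label{th:main}
Let $(X,0)\subset(\C^N,0)$ have multiplicity $m$. The following conditions are equivalent.
\begin{enumerate}
\item $(X,0)$ is LNE.
\item There are $C,r_0>0$ such that, for all $x\in X\cap B(0,r_0)$, all $0<r<r_0$ and every bounded c-holomorphic function $\varphi$ on $X\cap B(x,r)$,
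\[
|\varphi(y)-\varphi(x)|\leq C\,\frac{|y-x|}{r}\,\norm{\varphi}_{x,r}\qquad\text{for all }y\in X\cap B(x,r).
\]
\item There are $\varepsilon,r_0>0$ such that, for all $x\in X\cap B(0,r_0)$, all $0<r<r_0$ and all $y\in X\cap B(x,\varepsilon r)$, every polynomial $P$ of degree at most $m^2/4$ satisfies
\begin{equation}\label{eq:half}
|P(y)-P(x)|\leq\tfrac12\norm{P}_{x,r}.
\end{equation}
\end{enumerate}
\end{theorem}

Thus LNE is decided by a weak inequality on a finite-dimensional space of polynomials, and that inequality improves to a Lipschitz bound for all holomorphic functions.

Recall that the ring of c-holomorphic function germs defines the weak normalization of $(X,0)$. Its subring of Lipschitz functions is the Lipschitz saturation of Pham and Teissier \cite{PT}.

\begin{theorem}\label{th:sat}
Let $(X,0)$ be LNE.
\begin{enumerate}
\item Its Lipschitz saturation equals its weak normalization. Every holomorphic homeomorphism $(X',0)\to(X,0)$ is bilipschitz for the outer metrics, so $(X',0)$ is LNE as well.
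\item There is a constant $C$ such that, for $x\in X_\reg$ close to $0$ and $r$ small, every bounded holomorphic function $\varphi$ on $X_\reg\cap B(x,r)$ satisfies $|d_x\varphi|\leq Cr^{-1}\sup|\varphi|$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:norm}
A locally irreducible germ is LNE if and only if its normalization is LNE and the normalization map is bilipschitz. The image of a finite and generically injective holomorphic map $(\C^n,0)\to(\C^N,0)$ is LNE if and only if the map is an immersion.
\end{corollary}

The first assertion shows that the Lipschitz geometry of normal LNE surfaces, as described in \cite{NPP2,MP,BFP}, already accounts for all locally irreducible LNE surfaces. For hypersurface images, statements of the second kind were obtained in \cite{NPPS}.

For algebraic germs, the criterion can be written in terms of orders alone. Let $\K$ be the field of algebraic Puiseux series in $t$ over $\C$. The order of a vector is the least order of its coordinates.

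\begin{corollary}\label{cor:arcs}
An algebraic germ $(X,0)$ of multiplicity $m$ is LNE if and only if
\begin{multline}\label{eq:ord}
\ord\big(P(x)-P(y)\big)\geq\ord(x-y)-q\\
+\inf\{\ord P(z): z\in X(\K),\ \ord(z-x)\geq q\}
\end{multline}
for all distinct $x,y\in X(\K)$ of positive order, all rational $q$ with $0<q\leq\ord(x-y)$, and all $P\in\K[z_1,\dots,z_N]$ of degree at most $m^2/4$. In particular, LNE is preserved by every automorphism of the field $\C$.
\end{corollary}

For an arbitrary germ, polynomials of unrestricted degree recover the inner metric itself.

\begin{theorem}\label{th:inner}
For distinct $x,y\in X$, let $\varrho(x,y)$ be the infimum of the radii $r>|x-y|$ for which \eqref{eq:half} holds for every polynomial $P$. There is a constant $C$ such that $C^{-1}d_i\leq\varrho\leq Cd_i$ near $0$.
\end{theorem}

These criteria are analytic and algebraic. They do not give the combinatorial characterization of LNE resolution graphs asked for in \cite{FP}.

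The main step is the implication $(1)\Rightarrow(2)$ of Theorem \ref{th:main}. A function which decays more slowly than linearly must behave like $|z|^\sigma$, with $0<\sigma<1$, over a long range of scales. A fractional exponent forces $X$ to wind several times over an annulus. Its sheets are then close in the outer metric and far apart in the inner metric. The tools are set up in Section \ref{sec:proj} and the argument is carried out in Section \ref{sec:growth}. Section \ref{sec:proof} completes the proofs.

\section{Examples}

By \cite{MP} and Theorem \ref{th:main}, a superisolated singularity $f_d+f_{d+1}=0$ in $\C^3$ satisfies the uniform Schwarz lemma exactly when the curve $f_d=0$ has ordinary singularities. The next two germs have multiplicity two, so linear functions detect their failure to be LNE.

\begin{example}[A normal germ]
On $X=\{z_1^2+z_2^3+z_3^3=0\}$, take the points $x,y=(\pm s^{3/2},-s,0)$ and the radius $r=s/10$, with $s>0$ small. The function $z_1$ differs by $2s^{3/2}$ at these points, while $\norm{z_1}_{x,r}\leq\frac65s^{3/2}$. Since $|x-y|/r\to0$, Condition (3) fails. As $X$ is normal, each c-holomorphic germ is Lipschitz. The uniformity in Condition (2) is therefore essential.
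\end{example}

\begin{example}[An LNE tangent cone]
Let $X\subset\C^4$ be the union of $\{z_3=z_4=0\}$ and $\{z_2=0,\ z_4=z_1^2\}$. Its tangent cone consists of two planes, each of multiplicity one, and is LNE. Condition (3) fails for $P=z_4$, $x=(s,0,0,0)$, $y=(s,0,0,s^2)$ and $r=s/10$.
\end{example}

\begin{example}[A non-normal LNE germ]
The cone parametrized by $(u^4,u^3v,uv^3,v^4)$ is LNE, since its link is smooth and connected. By Theorem \ref{th:sat}, the missing monomial $u^2v^2$ is a Lipschitz function on it.
\end{example}

We now give a further class of LNE germs in all dimensions. The hypothesis below says that the linear part of the matrix is $1$-generic in the sense of \cite{E}. The generic matrix was treated in \cite{KPR}.

\begin{theorem}\label{th:det}
Let $V,W$ be finite-dimensional complex vector spaces and let $G\colon(\C^N,0)\to(\operatorname{Hom}(V,W),0)$ be holomorphic. Assume that, for every $v\neq0$, the map $\xi\mapsto(d_0G\cdot\xi)v$ is onto $W$. Then $X=\{x:\ker G(x)\neq0\}$ is LNE at $0$.

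In particular, for every smooth projective curve of genus $g$ and every $d\leq g-1$, the variety $W_d$ of effective divisor classes of degree $d$ is LNE at each of its points. This includes the theta divisor $W_{g-1}$.
\end{theorem}

\begin{proof}
Let $x_0,x_1\in X$ be close to $0$ and put $\delta=|x_1-x_0|$. Choose unit vectors $v_j\in\ker G(x_j)$ with $\operatorname{Re}\langle v_0,v_1\rangle\geq0$. Let $x_t$ and $v_t$, for $t\in[0,1]$, be the linear interpolations, so that $|v_t|\geq1/\sqrt2$. Let $S_t$ be the right inverse of $\xi\mapsto(d_0G\cdot\xi)v_t$ with image orthogonal to the kernel. Both $S_t$ and its $t$-derivative are uniformly bounded. For small $w\in W$, set
\[
\Phi(t,w)=G(x_t+S_tw)\,v_t .
\]
Then $\partial_w\Phi$ is close to the identity. Since $G(x_j)v_j=0$, we have $\Phi(t,0)=O(\delta)$ and $\partial_t\Phi=O(\delta+|w|)$.

The implicit function theorem gives a unique small solution $w(t)$ of $\Phi=0$. It satisfies $w(0)=w(1)=0$ and $|w|+|w'|=O(\delta)$. The path $x_t+S_tw(t)$ lies in $X$, joins $x_0$ to $x_1$ and has length $O(\delta)$.

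Near a line bundle $L$, the variety $W_d$ is such a locus for a matrix $H^0(L)\to H^1(L)$ whose differential is the cup product with $H^1(\mathcal O)$; see \cite{Ke}. A nonzero section $v\colon\mathcal O\to L$ has a cokernel of finite support. Hence $H^1(\mathcal O)\to H^1(L)$ is onto, as required.
\end{proof}

\section{Regular projections and the inner metric}\label{sec:proj}

\subsection{Regular projections}
For a linear map $\pi\colon\C^N\to\C^n$, let $U_\pi(x,\rho)$ be the connected component of $X\cap\pi^{-1}\big(B(\pi(x),\rho)\big)$ which contains $x$. We need the following variant of the regular projection theorem of Mostowski and Parusi\'nski \cite{Mo,Pa}.

\begin{lemma}\label{lem:proj}
There are constants $A\geq1$ and $r_1>0$ and a finite set $\Pi$ of orthogonal projections onto $n$-dimensional subspaces, each finite on $(X,0)$, with the following property. For every $x\in X\cap B(0,r_1)$ there is $\pi\in\Pi$ such that
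\begin{equation}\label{eq:regular}
U_\pi(x,\rho)\subset B(x,A\rho)\qquad\text{for all }0<\rho<r_1.
\end{equation}
\end{lemma}

We then call $\pi$ \emph{regular at $x$}.

\begin{proof}
We must bound the paths in $X$ which start at $x$ and whose projections stay in $B(\pi(x),\rho)$. By stopping such a path when it first leaves $B(x,2A\rho)$, we may assume that it stays as close to $0$ as we wish. We use induction on $N-n$, the case $N=n$ being trivial.

Let $f\neq0$ be a holomorphic function vanishing on $X$, and let $\mu$ be its order at $0$. Expand $f(x+z)=\sum_jf_{x,j}(z)$ into homogeneous forms, and write $\norm{\cdot}$ for the supremum of a form on the unit sphere. For $x$ close to $0$, the norm $\norm{f_{x,\mu}}$ is bounded below and the terms of degree greater than $\mu$ add up to $O(|z|^{\mu+1})$, uniformly in $x$.

The tuples $(g_0,\dots,g_\mu)$ of forms of norm one, with $\deg g_j=j$, make up a compact set. For each tuple there is a unit vector at which neither the $g_j$ nor $f_{0,\mu}$ vanish. We therefore obtain $c\in(0,1)$ and a finite set $\Xi$ of unit vectors outside $\{f_{0,\mu}=0\}$ such that, for every $x$, some $\xi\in\Xi$ satisfies
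\begin{equation}\label{eq:forms}
|f_{x,j}(\eta)|\geq c\norm{f_{x,j}}\qquad(0\leq j\leq\mu)
\end{equation}
for all unit vectors $\eta$ within distance $c$ of the circle $\{e^{i\theta}\xi\}$.

Suppose that $x+t\eta\in X$ for such an $\eta$ and a small $t>0$. Put $\tau_j=\norm{f_{x,j}}t^j$ for $j\leq\mu$, and let $\tau_J$ be the largest of these numbers. The terms of degree greater than $\mu$ contribute at most $c\tau_J/2$. Since $f(x+t\eta)=0$, \eqref{eq:forms} gives an index $j\neq J$ with
\[
\frac{c}{2\mu}\,\tau_J\leq\tau_j\leq\tau_J .
\]
For given $j$ and $J$, this confines $\log t$ to an interval of length at most $\log(2\mu/c)$, independent of $\eta$. So the possible values of $\log t$ lie in a set of measure at most $\ell=(\mu+1)^2\log(2\mu/c)$.

Let $p$ be the orthogonal projection with kernel $\C\xi$. Consider a path in $X$ from $x$ whose image under $p$ stays in $B(p(x),\rho)$. Each of its points at distance $t\geq2\rho/c$ from $x$ has the form $x+t\eta$ with $|p(\eta)|\leq c/2$, so $\eta$ is as above. By continuity, the path stays in $B(x,A_1\rho)$, where $A_1=4e^\ell/c$.

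Since $f_{0,\mu}(\xi)\neq0$, the map $p$ is finite on $(X,0)$. Its image is a germ of pure dimension $n$ in $\xi^\perp$. Apply the induction hypothesis to the finitely many images obtained in this way, with a common constant $A_2$. The composed projections satisfy \eqref{eq:regular} with $A=A_1A_2$.
\end{proof}

Each $\pi\in\Pi$ makes a neighbourhood $X_\pi$ of $0$ in $X$ a branched cover of a ball in $\C^n$. There is a holomorphic function $h_\pi\not\equiv0$ on that ball such that, over $\{h_\pi\neq0\}$, the set $X_\pi$ is smooth and the cover is unramified. Let $m_1$ be the largest of the degrees of these covers.

\subsection{Connected components of balls}
The pancake decomposition of Kurdyka and Parusi\'nski \cite{Ku,Pa} states that a compact subanalytic set is a finite union of compact sets, on each of which the inner and outer metrics are comparable. It has the following well-known consequence.

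\begin{lemma}\label{lem:pancake}
There is a constant $L\geq1$ such that, for $x\in X$ close to $0$ and $r$ small, every point $y$ of the component of $X\cap B(x,r)$ containing $x$ satisfies $d_i(x,y)\leq Lr$.
\end{lemma}

\begin{proof}
Decompose a compact neighbourhood of $0$ in $X$ into $s$ pancakes with a common constant $K_0$. Their traces on the component form a finite closed cover of a connected set. Hence $x$ and $y$ are joined by a chain of at most $s$ steps, each between two points of $B(x,r)$ in one pancake. Take $L=2sK_0$.
\end{proof}

\section{The growth of holomorphic functions}\label{sec:growth}

Let $\nu\colon\widehat X\to X$ be either the identity or the normalization. Let $\hat x\in\widehat X$, put $x=\nu(\hat x)$, and let $\pi\in\Pi$ be regular at $x$. Denote by $\widehat U(t)$ the component of $\nu^{-1}(U_\pi(x,t))$ containing $\hat x$. For $|x|$ and $t$ small, \eqref{eq:regular} gives $U_\pi(x,t)\subset X_\pi$. So $\widehat U(t)$ is a connected branched cover of $B(\pi(x),t)$. Its degree $d(t)$ is nondecreasing in $t$ and at most $m_1$.

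\begin{proposition}\label{prop:growth}
Put $\alpha=1$ if $(X,0)$ is LNE, and $\alpha=1/m_1$ otherwise. There are $C,r_2>0$ with the following property. Let $|x|<r_2$ and $0<\rho\leq R<r_2$. Let $\varphi$ be a bounded c-holomorphic function on $\widehat U(R)$ with $\varphi(\hat x)=0$, and put $M(t)=\sup_{\widehat U(t)}|\varphi|$. Then
\[
M(\rho)\leq C\,(\rho/R)^\alpha M(R).
\]
\end{proposition}

\begin{proof}
Choose $r_2$ so small that the balls $X\cap B(x,2Ar_2)$ lie in every $X_\pi$ and, in the LNE case, in a neighbourhood where $d_i(y,y')\leq K|y-y'|$. The symbols $\lesssim$ and $\asymp$ refer to constants independent of $\hat x,\rho,R$ and $\varphi$.

The interval $[\rho,R]$ splits into at most $m_1$ intervals on which $d(t)$ is constant. Since $M$ is nondecreasing, estimates on these intervals can be multiplied together. We may therefore assume that $d(t)=d$ on $[\rho,R]$. For $t$ in this interval, $\widehat U(t)$ is then the entire part of $\widehat U(R)$ over $B(\pi(x),t)$.

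\smallskip\noindent
\emph{Step 1. Comparison with monomials.}
Take $\pi(x)$ as the origin of $\C^n$. The elementary symmetric functions of the values of $\varphi$ on the unramified fibres extend to bounded holomorphic functions $a_1,\dots,a_d$ on $B(0,R)$. Every value of $\varphi$ is a root of the corresponding monic polynomial. The usual bounds for roots give
\begin{equation}\label{eq:roots}
M(t)\asymp\max_j\sup_{B(0,t)}|a_j|^{1/j}\qquad(\rho\leq t\leq R).
\end{equation}
Expand $a_j=\sum_la_{j,l}$ into homogeneous forms and set
\[
T(t)=\max_{l/j<\alpha}\norm{a_{j,l}}^{1/j}\,t^{l/j}.
\]
Cauchy's inequalities give $T(t)\lesssim M(t)$ on $[\rho,R]$, and also $\norm{a_{j,l}}R^l\lesssim M(R)^j$. For $t\leq R/2$, the terms of $a_j$ with $l\geq\alpha j$ therefore add up to $O\big((t/R)^{\alpha j}M(R)^j\big)$ on $B(0,t)$. Hence
\begin{equation}\label{eq:T}
T(t)\lesssim M(t)\lesssim T(t)+(t/R)^\alpha M(R)\qquad(\rho\leq t\leq R),
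\end{equation}
the second inequality being trivial for $t\geq R/2$.

\smallskip\noindent
\emph{Step 2. Choice of a scale.}
Suppose that the proposition fails. We obtain a sequence of data, indexed by $k$ and normalized by $M(R)=R^\alpha$, for which $M(\rho)/\rho^\alpha\to\infty$. We pass to subsequences freely, so $\pi$ and $d$ are fixed.

Put $\rho'=M(\rho)^{1/\alpha}$. Then $\rho'\leq R$ and $\rho'/\rho\to\infty$. By \eqref{eq:T}, $M(\rho)\lesssim T(\rho)$ for large $k$. For $t\in[\rho,\rho']$ we thus have $t^\alpha\leq M(\rho)\lesssim T(t)$, and so
\[
M\asymp T\quad\text{on }[\rho,\rho'].
\]

Let $\mu$ be the order of $h_\pi$ at $\pi(0)$, and expand $h_\pi=\sum_lh_l$ into homogeneous forms about $\pi(x)$. If $r_2$ is small enough, $\norm{h_\mu}$ is bounded below and the terms of higher degree are uniformly $O(|z|^{\mu+1})$.

Both $T(t)$ and $\max_{l\leq\mu}\norm{h_l}t^l$ are maxima of a bounded number of monomials. Hence $[\rho,\rho']$ contains an interval $[s_k/\lambda_k,s_k\lambda_k]$, with $\lambda_k\to\infty$, on which each of them is a single monomial. We may assume that their exponents $\sigma\in[0,\alpha)$ and $l_0$ do not depend on $k$. Note that $s_k\to0$.

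Rescale $\C^N$ by $z\mapsto(z-x)/s_k$, and put $\varphi_k=\varphi/M(s_k)$ and $W_k(t)=\widehat U(s_kt)$. Let $\nu_k$ be $\nu$ followed by the rescaling. For $1/\lambda_k\leq t\leq\lambda_k$, the set $W_k(t)$ is a connected cover of $B(0,t)$ of degree $d$, and
\begin{equation}\label{eq:scaled}
\sup_{W_k(t)}|\varphi_k|\asymp t^\sigma,\qquad\sup_{W_k(t)}|\nu_k|\leq At.
\end{equation}

For $l\leq\mu$ and $l\neq l_0$, we have $\norm{h_l}s_k^l\leq\lambda_k^{-1}\norm{h_{l_0}}s_k^{l_0}$. So the rescaled functions $h_\pi$, divided by $\norm{h_{l_0}}s_k^{l_0}$, converge locally uniformly to a nonzero homogeneous polynomial $H$.

By \eqref{eq:roots} and \eqref{eq:scaled}, the symmetric functions of $\varphi_k$ converge locally uniformly to entire functions $b_1,\dots,b_d$, not all zero, with
\[
\sup_{B(0,t)}|b_j|\lesssim t^{j\sigma}\qquad\text{for all }t>0.
\]

\smallskip\noindent
\emph{Step 3. The case $\sigma=0$.}
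The $b_j$ are constant. Hence the values of $\varphi_k$ on $W_k(1)$ lie within $o(1)$ of a fixed finite set. The set $W_k(1)$ is connected and $\varphi_k(\hat x)=0$, so $\sup_{W_k(1)}|\varphi_k|\to0$. This contradicts \eqref{eq:scaled}.

A fraction $l/j<1/m_1$ with $j\leq m_1$ is zero. The proposition is therefore proved for germs which are not LNE.

\smallskip\noindent
\emph{Step 4. The case $0<\sigma<1$, with $(X,0)$ LNE.}
Choose a unit vector $v\in\C^n$ at which $H$ and some $b_j$ are nonzero. There are points $p_k$ over $v$ at which $|\varphi_k|$ is bounded below. If $L_k\to\infty$ slowly enough, the cover is unramified over the annulus $\{\tau v:1/L_k<|\tau|<L_k\}$.

The component through $p_k$ of the preimage of this annulus is a cyclic cover. We may assume that its degree $e\leq m_1$ is fixed. Parametrize it by $u\mapsto w_k(u)$, where $w_k(u)$ lies over $u^ev$ and $w_k(1)=p_k$. By \eqref{eq:scaled} and Montel's theorem, $z_k=\nu_k\circ w_k$ and $\varphi_k\circ w_k$ converge to holomorphic maps $z$ and $\psi$ on $\C^*$, with
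\[
|z(u)|\leq A|u|^e,\qquad|\psi(u)|\lesssim|u|^{e\sigma},\qquad\psi(1)\neq0.
\]
The Laurent expansions show that $z(u)=u^ez(1)$ and that $e\sigma$ is an integer. Since $0<\sigma<1$, we have $e\geq2$.

Let $\zeta=\exp(2\pi i/e)$. The points $z_k(1)$ and $z_k(\zeta)$ of the rescaled set $X$ both lie over $v$. They are distinct, because $\nu$ is injective over $X_\reg$. Their outer distance tends to $|z(1)-z(\zeta)|=0$.

Choose $c>0$ such that $H$ has no zero on $\overline B(v,c)$. For large $k$, the rescaled $X_\pi$ is a trivial cover over $B(v,c)$. A path of length less than $c$ starting at $z_k(1)$ stays on one sheet of this cover, so it cannot reach $z_k(\zeta)$. The inner distance between the two points is thus at least $c$. Rescaling does not change the LNE constant, so this is a contradiction.
\end{proof}

The comparison of sheets at the end of Step 4 is the one used in \cite{FS,DT} to show that the tangent cone of an LNE germ is reduced.

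\section{Proof of Theorem \ref{th:main} and its consequences}\label{sec:proof}

The test polynomials come from an elementary case of the effective Nullstellensatz; compare \cite{Ko,J}.

\begin{lemma}\label{lem:sep}
Let $Y,Z\subset\C^N$ be nonempty pure-dimensional algebraic sets with $\dist(Y,Z)>0$. There is a polynomial $P$ of degree at most $\deg Y\cdot\deg Z$ which equals $0$ on $Y$ and $1$ on $Z$.
\end{lemma}

\begin{proof}
The set $Y-Z$ is constructible, so its Zariski closure $S$ is its Euclidean closure. Hence $0\notin S$. Since $S$ is the closure of a linear image of $Y\times Z$, the degrees of its components add up to at most $\deg Y\cdot\deg Z$. An irreducible variety is cut out, as a set, by polynomials of degree at most its own. So there is a polynomial $Q$ of degree at most $\deg Y\cdot\deg Z$ with $Q|_S=0$ and $Q(0)=1$.

Choose a linear projection $\Lambda$ of $\C[u]$, with kernel the ideal of $Y$, which does not raise degrees. Apply it in the variable $u$ to $Q(u-v)$, and call the result $Q_1(u,v)$. Its total degree is at most $\deg Q$. For $v\in Z$ the polynomial $u\mapsto Q(u-v)$ vanishes on $Y$, so $Q_1(u,v)=0$. For $u\in Y$ we have $Q_1(u,v)=Q(u-v)$. Thus $P(u)=1-Q_1(u,u)$ has the required properties.
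\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
$(1)\Rightarrow(2)$. Let $\pi$ be regular at $x$ and put $R=r/A$, so that $U_\pi(x,R)\subset B(x,r)$. Put $\rho=2K|y-x|$. If $\rho>R$, the estimate holds with $C=4KA$. If $0<\rho\leq R$, a path of length less than $\rho$ joins $x$ to $y$, so $y\in U_\pi(x,\rho)$. Apply Proposition \ref{prop:growth} to $\varphi-\varphi(x)$, with $\nu$ the identity.

\smallskip
$(2)\Rightarrow(3)$. Take $\varepsilon=\min\{1,1/(2C)\}$.

\smallskip
$(3)\Rightarrow(1)$. Suppose that $(X,0)$ is not LNE. For large $k$, choose $x_k,y_k\in X\cap B(0,k^{-2})$ with $d_i(x_k,y_k)>Lk\delta_k$, where $\delta_k=|x_k-y_k|$. Let $E$ be the component of $X\cap B(x_k,k\delta_k)$ containing $x_k$, and let $F$ be the union of the other components. Lemma \ref{lem:pancake} gives $y_k\in F$.

We first move to a place where $E$ and $F$ are almost closest, by the usual point selection argument. The function $g(a)=\dist(a,F)$ is continuous and positive on $E$. Start at $a=x_k$. As long as there is $a'\in E$ with
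\[
|a'-a|\leq kg(a)/8\quad\text{and}\quad g(a')<g(a)/2,
\]
replace $a$ by $a'$. All these points lie in the compact set $E\cap\overline B(x_k,k\delta_k/4)$, on which $g$ is bounded below. So the process stops at a point $a_k$. Put $s_k=g(a_k)\leq\delta_k$ and choose $b_k\in F$ with $|b_k-a_k|=s_k$.

The sets $(E-a_k)/s_k$ and $(F-a_k)/s_k$ cut out closed analytic subsets $E_k$ and $F_k$ of $B(0,k/8)$, of pure dimension $n$. The first contains $0$, the second contains a unit vector, and $\dist(E_k,F_k)\geq\frac12$.

Let $\omega$ be the volume of the unit ball of $\C^n$. By Lelong's theorem, the ratio $\operatorname{vol}(X\cap B(a,\tau))/\omega\tau^{2n}$ is nondecreasing in $\tau$, and for $a=0$ it tends to $m$ as $\tau\to0$. Since $a_k\to0$ and $s_k\to0$, it follows that
\[
\limsup_k\operatorname{vol}\big((E_k\cup F_k)\cap B(0,R)\big)\leq m\omega R^{2n}\qquad\text{for every }R.
\]

By Bishop's compactness theorem, subsequences of $E_k$ and $F_k$ converge, locally in the Hausdorff sense, to nonempty analytic sets $Y,Z\subset\C^N$ of pure dimension $n$. Their union satisfies the same volume bound, and $\dist(Y,Z)\geq\frac12$. By Stoll's theorem, an entire analytic set satisfying this volume bound is algebraic of degree at most $m$. (See \cite{Ch} for these three classical theorems.) Hence $\deg Y+\deg Z\leq m$.

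Lemma \ref{lem:sep} gives a polynomial $P$ of degree at most $m^2/4$ with $P|_Y=0$ and $P|_Z=1$. Set $P_k(z)=P\big((z-a_k)/s_k\big)$. For every fixed $R>1$,
\[
|P_k(b_k)-P_k(a_k)|\to1\quad\text{and}\quad\norm{P_k}_{a_k,Rs_k}\to1.
\]
Taking $R>1/\varepsilon$ contradicts (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sat}]
(1) Condition (2) of Theorem \ref{th:main}, with $r$ fixed, shows that every c-holomorphic germ is Lipschitz. A holomorphic homeomorphism $X'\to X$ is Lipschitz. The coordinates of its inverse are c-holomorphic, so the inverse is Lipschitz too. Finally, LNE is invariant under outer bilipschitz homeomorphisms.

(2) The function $\varphi$ extends holomorphically to the normalization. Apply Proposition \ref{prop:growth} to $\varphi-\varphi(x)$, with $\nu$ the normalization and $R=r/A$. Since $x$ is a smooth point, every $y\neq x$ close enough to $x$ lifts to a point of $\widehat U(2|y-x|)$. Let $y$ tend to $x$.
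\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:norm}]
The normalization of a locally irreducible germ is a homeomorphism, so the first assertion follows from Theorem \ref{th:sat}(1).

A finite and generically injective map $f\colon(\C^n,0)\to(\C^N,0)$ is the normalization of its image $X$. The coordinates of $\C^n$ are then bounded holomorphic functions on $X_\reg$. If $X$ is LNE, Theorem \ref{th:sat}(2) gives $c>0$ such that $|df(\xi)|\geq c|\xi|$ on a dense subset of a neighbourhood of $0$. By continuity, $f$ is an immersion. Conversely, the image of an immersion germ is smooth.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:arcs}]
We have $\K=\mathcal R[i]$, where $\mathcal R$ is the real closed field of real algebraic Puiseux series, with $t$ positive and infinitesimal.

Assume that $(X,0)$ is LNE. Condition (2), restricted to polynomials of degree at most $m^2/4$, is a first-order statement. By the Tarski--Seidenberg principle it holds over $\mathcal R$ with the same constants. Apply it with $r=\lambda t^q$, where $\lambda$ is a real number so large that $|x-y|<r$. The points of $B(x,r)$ satisfy $\ord(z-x)\geq q$. Hence $|P|\leq t^\beta$ on $X(\K)\cap B(x,r)$ for every rational $\beta$ smaller than the infimum in \eqref{eq:ord}. This gives \eqref{eq:ord}.

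Assume that $(X,0)$ is not LNE. Then Condition (3) fails for all positive $\varepsilon$ and $r_0$, so it fails over $\mathcal R$ for $\varepsilon=r_0=t$. Let $x,y,r,P$ witness this failure, and put $q=\ord r+\frac12$. Then $0<q<\ord(x-y)$. Every $z\in X(\K)$ with $\ord(z-x)\geq q$ lies in $B(x,r)$, and therefore satisfies $\ord P(z)\geq\ord(P(x)-P(y))$. So \eqref{eq:ord} fails.

An automorphism of $\C$ acts on $\K$ coefficient by coefficient. It preserves orders, degrees and multiplicities, and hence it preserves the criterion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:inner}]
Put $\delta=d_i(x,y)$. By Lemma \ref{lem:pancake}, $\delta$ tends to $0$ as $x,y\to0$. If $\pi$ is regular at $x$, then $y\in U_\pi(x,2\delta)$. For small $r\geq2A\delta$, Proposition \ref{prop:growth} gives
\[
|P(y)-P(x)|\leq2C(2A\delta/r)^\alpha\norm{P}_{x,r}.
\]
So \eqref{eq:half} holds for all $P$ when $r$ is a large fixed multiple of $\delta$.

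Conversely, suppose that $|x-y|<r<\delta/(2L)$. By Lemma \ref{lem:pancake}, $x$ and $y$ lie in different components of $X\cap B(x,2r)$. The characteristic function of the component of $y$ is holomorphic, so it extends to $B(x,2r)$ by Cartan's Theorem B. The Taylor polynomials of an extension converge uniformly on $B(x,r)$, and those of high degree violate \eqref{eq:half}. Hence $\varrho(x,y)\geq\delta/(2L)$.
\end{proof}

\end{document}
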